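\documentclass{amsart}
\usepackage{mathptmx, amscd, amssymb, enumerate, colonequals}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\to}{\longrightarrow}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}

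\begin{document}
\title{A short proof of the injectivity of Frobenius on thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt, Blickle, Lyubeznik, Singh, and Zhang proved that Frobenius embeds the top cohomology of the structure sheaf of $X\subset\PP^n$ in that of the thickening of order $\dim X+1$, when $X$ is an elliptic curve or a smooth hypersurface of characteristic $p>\dim X$. We give a short proof, in which each case comes from one exact sequence of sheaves. The proof covers curves of every genus, and the method gives the same sharp bound for all smooth complete intersections.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a field $\FF$ of characteristic $p>0$ and a homogeneous ideal $I$ of $S\colonequals\FF[x_0,\dots,x_n]$, with zero scheme $X\subset\PP^n$. The powers $I^t$ cut out the \emph{thickenings} $X_t$ of $X$. When $t\le p$, the class of $g^p$ modulo $I^t$ depends only on the class of $g$ modulo $I$. Taking $p$-th powers thus defines a map of sheaves $\tilde F_t\colon\calO_X\to\calO_{X_t}$, and with it maps
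\[
\tilde F_t\colon H^k(X,\calO_X)\to H^k(X_t,\calO_{X_t}).
\]
Bhatt, Blickle, Lyubeznik, Singh, and Zhang asked:

\begin{question}[{\cite[Question~1.1]{BBLSZ}}]
\label{question:main}
For $X$ smooth, can all of these maps be made injective by a choice of $t\le p$ that is determined by $\dim X$ alone?
\end{question}

Their main result, \cite[Theorem~1.2]{BBLSZ}, is the following theorem, with the additional hypothesis in~(1) that the curve is elliptic. Our purpose is to give a simpler proof.

\begin{theorem}
\label{theorem:main}
Suppose that $X\subset\PP^n$ is
\begin{enumerate}[\quad\rm(1)]
\item a smooth curve, or
\item a smooth hypersurface, with $p\ge n$.
\end{enumerate}
Set $r\colonequals\dim X$. Then $\tilde F_{r+1}\colon H^r(X,\calO_X)\to H^r(X_{r+1},\calO_{X_{r+1}})$ is injective.
\end{theorem}

Plane cubics, and Calabi-Yau hypersurfaces more generally, were first treated by Bhatt and Singh in their computation of $F$-pure thresholds \cite[Theorem~4.1]{BS}. The order $r+1$ cannot be lowered, as supersingular elliptic curves and the Fermat hypersurfaces of \cite[Example~3.1]{BBLSZ} show.

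The proof for elliptic curves in \cite{BBLSZ} starts from Igusa's theorem \cite{Igusa} that the Hasse invariant has simple zeros. It carries this from the moduli stack of elliptic curves to $\PP^n$ by way of the deformation theory of a Hilbert scheme. We replace the whole argument by the observation that
\[
0\to\calO_X\xrightarrow{\ \tilde F_2\ }\calO_{X_2}\xrightarrow{\ \dd\ }\Omega_{\PP^n}|_X
\]
is exact, and that its last term has no nonzero global sections.

For a hypersurface with equation $f$, we keep two ideas from \cite[Remark~2.2 and Lemma~3.3]{BS} and \cite[Section~3]{BBLSZ}: to view $\tilde F_t$ as $f^{p-t}$ times the Frobenius of the ambient space, and to differentiate. The proof in \cite{BBLSZ} goes on to choose a system of parameters, bound a socle degree, compute colon ideals of Frobenius powers of $(x_0,\dots,x_n)$, and estimate the degree of a \v Cech representative. Here one Koszul complex takes the place of these steps, and both parts of the theorem become applications of the same elementary lemma.

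The proof of Theorem~\ref{theorem:main} is contained in Sections~\ref{section:prelim}--\ref{section:hypersurfaces}. The last section, which is not needed for it, applies the lemma once more:

\begin{theorem}
\label{theorem:ci}
The conclusion of Theorem~\ref{theorem:main} holds for every smooth complete intersection $X\subset\PP^n$ of dimension $r<p$.
\end{theorem}

This sharpens \cite[Theorem~1.3]{BBLSZ}, where the order of the thickening depends on $n$ and on the degrees of the equations. For smooth curves and complete intersections, $\tilde F_t$ is injective on $H^0$ because $X$ is reduced, and $H^k(X,\calO_X)=0$ for $0<k<r$. Hence $t=r+1$ answers Question~\ref{question:main} for both classes whenever $\tilde F_{r+1}$ is defined.

\begin{remark}
The tools are classical. The argument for curves is modelled on the description of the kernel of Frobenius on $H^1$ by locally exact differentials, as in Serre \cite{Serre} and Tango \cite{Tango}. Lemma~\ref{lemma:chase} is a standard chase through a complex, cf.~\cite[Appendix~B]{Lazarsfeld}, and applying it to a Koszul complex is a familiar way to obtain Macaulay's degree bound. The inductions in the last two sections are dual to Griffiths' reduction of pole order \cite{Griffiths}. The last section also uses a Frobenius splitting in the manner of Mehta and Ramanathan \cite{MR}.
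\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{section:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Varieties are equidimensional, but need not be connected. Pullback along a field extension is injective on $H^r(X,\calO_X)$ and commutes with $\tilde F_t$, so we take $\FF$ algebraically closed. Both theorems are clear for $r=0$, since $X$ is reduced, so we assume $r\ge1$. We write $\del_i$ for $\del/\del x_i$.

Let $Y\subseteq\PP^n$ be a smooth curve, or $\PP^n$ itself, or a complete intersection. Then
\begin{equation}
\label{equation:vanishing}
H^i(Y,\calO_Y(-m))=0\qquad\text{for $m>0$ and $i<\dim Y$}.
\end{equation}
For a curve, this says that a line bundle of negative degree on each component has no nonzero sections. For $\PP^n$ it is part of \cite[Theorem~III.5.1]{Hartshorne}, and the long exact sequence carries it to complete intersections, one equation at a time. Call a sheaf on $Y$ \emph{negative} if it is a finite direct sum of sheaves $\calO_Y(-m)$ with $m>0$.

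\begin{lemma}
\label{lemma:chase}
Let $Y$ be as above, of dimension $s\ge1$, and let
\[
0\to\calA\to\calC^0\to\calC^1\to\cdots\to\calC^s
\]
be an exact sequence of sheaves of abelian groups on $Y$. If $\calC^1,\dots,\calC^s$ are negative, then $H^s(Y,\calA)\to H^s(Y,\calC^0)$ is injective.
\end{lemma}

\begin{proof}
Let $\calB^i$ be the image of $\calC^{i-1}$ in $\calC^i$. The kernel in question is a quotient of $H^{s-1}(\calB^1)$. By~\eqref{equation:vanishing}, the sequences $0\to\calB^i\to\calC^i\to\calB^{i+1}\to0$, for $1\le i<s$, give surjections
\[
H^0(\calB^s)\twoheadrightarrow H^1(\calB^{s-1})\twoheadrightarrow\cdots\twoheadrightarrow H^{s-1}(\calB^1).
\]
The first of these groups lies in $H^0(\calC^s)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curves}
\label{section:curves}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

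Recall that on a smooth curve over $\FF$, a regular function with zero differential is the $p$-th power of a regular function. Indeed, the function field $K$ of a component has degree $p$ over $K^p$, so the kernel of $\dd$, a proper subfield of $K$ containing $K^p$, equals $K^p$. The $p$-th root is regular by normality.

\begin{proof}[Proof of Theorem~\ref{theorem:main}\,(1)]
Let $\calI$ be the ideal sheaf of $X$. The derivation $\dd\colon\calO_{\PP^n}\to\Omega_{\PP^n}|_X$ kills $\calI^2$ and all $p$-th powers, so we have a complex
\[
0\to\calO_X\xrightarrow{\ \tilde F_2\ }\calO_{X_2}\xrightarrow{\ \dd\ }\Omega_{\PP^n}|_X.
\]
It is exact at $\calO_X$ because $X$ is reduced. Let $g$ be a local section of $\calO_{X_2}$ with $\dd g=0$. Then $g|_X$ has zero differential in $\Omega_X$, so $g|_X=h^p$ for a local section $h$ of $\calO_X$. The difference $g-\tilde F_2(h)$ lies in $\calI/\calI^2$ and is killed by $\dd$. Since $X$ is smooth, the conormal map $\dd\colon\calI/\calI^2\to\Omega_{\PP^n}|_X$ is injective \cite[Theorem~II.8.17]{Hartshorne}. Thus $g=\tilde F_2(h)$, and the complex is exact.

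The Euler sequence is locally split, so it embeds $\Omega_{\PP^n}|_X$ in $\calO_X(-1)^{n+1}$. Now apply Lemma~\ref{lemma:chase} to $0\to\calO_X\to\calO_{X_2}\to\calO_X(-1)^{n+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hypersurfaces}
\label{section:hypersurfaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $\calO\colonequals\calO_{\PP^n}$. The \v Cech complex presents the graded $S$-module $H\colonequals\bigoplus_m H^n(\PP^n,\calO(m))$ as the Laurent polynomials in $x_0,\dots,x_n$ modulo the span of the monomials having some nonnegative exponent. Hence each $\del_i$ acts on $H$, and the $p$-th power map $F$ acts injectively.

\begin{proof}[Proof of Theorem~\ref{theorem:main}\,(2)]
Let $f$ be the equation of $X$, and $d$ its degree. Since $n\ge2$, the sequence
\[
0\to\calO(-td)\xrightarrow{\ f^t\ }\calO\to\calO_{X_t}\to0
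\]
identifies $H^{n-1}(X_t,\calO_{X_t})$ with $H_{-td}$. As $(fg)^p=f^t\cdot f^{p-t}g^p$, this turns $\tilde F_t$ into $f^{p-t}F$. Fix a nonzero $\eta\in H_{-d}$, and set
\[
\theta_t\colonequals f^{p-t}F(\eta)\ \in\ H_{-td}.
\]
We know that $\theta_p\ne0$, and must show that $\theta_n\ne0$. So let $n<t\le p$, and assume $\theta_t\ne0$.

By smoothness, $(f,\del_0f,\dots,\del_nf)$ is a nowhere vanishing section of the vector bundle $\calV\colonequals\calO(d)\oplus\calO(d-1)^{n+1}$. Its Koszul complex therefore gives an exact sequence
\[
0\to\calO(-td)\to\calV(-td)\to(\Lambda^2\calV)(-td)\to\cdots\to(\Lambda^{n+1}\calV)(-td).
\]
Each term is a sum of line bundles of degree at most $d+n(d-1)-td<0$. By Lemma~\ref{lemma:chase}, the map $\calO(-td)\to\calV(-td)$ is injective on $H^n$, so the elements $f\theta_t$ and $(\del_if)\theta_t$ are not all zero. Since $p$-th powers are constants for $\del_i$, we have
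\[
f\theta_t=\theta_{t-1}\qquad\text{and}\qquad(p-t+1)(\del_if)\theta_t=\del_i\theta_{t-1}.
\]
As $0<p-t+1<p$, it follows that $\theta_{t-1}\ne0$. Descending induction gives $\theta_n\ne0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complete intersections}
\label{section:ci}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The same descent works with several equations. Let $I$ be generated by a regular sequence of forms $f_1,\dots,f_c$, with $X$ smooth of dimension $r\ge1$. Write $I^{[p]}\colonequals(f_1^p,\dots,f_c^p)$. Let $\calA_t$ be the sheaf associated to $S/(I^t+I^{[p]})$, and let $\calG_t$ be the kernel of $\calA_{t+1}\to\calA_t$. The ring $S$ is free over its polynomial subring $\FF[f_1,\dots,f_c]$, so in multi-index notation
\[
\calG_t=\bigoplus_a\calO_X(-\deg f^a)\cdot f^a,
\]
the sum being over all $a=(a_1,\dots,a_c)$ with $|a|=t$ and $0\le a_j<p$.

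Set $\calE\colonequals\calO_X(-1)^{n+1}$. Each $\del_i$ preserves $I^{[p]}$ and maps $I^{t+1}$ into $I^t$. For $t\ge1$, the operator $\del\colonequals(\del_0,\dots,\del_n)$ thus gives a commutative square
\begin{equation}
\label{equation:square}
\begin{CD}
\calG_t @>>> \calA_{t+1}\\
@V{\del}VV @VV{\del}V\\
\calG_{t-1}\otimes\calE @>>> \calA_t(-1)^{n+1}.
\end{CD}
\end{equation}
The map on the left is $\calO_X$-linear, by the Leibniz rule.

\begin{lemma}
\label{lemma:graded}
If $t\ge r+1$, then $\del\colon H^r(X,\calG_t)\to H^r(X,\calG_{t-1}\otimes\calE)$ is injective.
\end{lemma}

\begin{proof}
By smoothness, the Jacobian matrix maps $\calE^\vee$ onto $\calN\colonequals\bigoplus_j\calO_X(\deg f_j)$. Consider the associated Koszul complex
\[
\Lambda^t\calE^\vee\to\cdots\to\Sym^{t-1}\calN\otimes\calE^\vee\to\Sym^t\calN\to0.
\]
In suitable local bases, this is the degree $t$ part of the Koszul complex of $\calO_X[y_1,\dots,y_c]$ on the linear forms $y_1,\dots,y_c,0,\dots,0$. The $i$-th homology of the latter is concentrated in degree~$i$, so the displayed sequence is exact. It consists of vector bundles and ends in zero, so it splits locally. With $\calD_m\colonequals(\Sym^m\calN)^\vee$, the dual sequence
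\[
0\to\calD_t\to\calD_{t-1}\otimes\calE\to\calD_{t-2}\otimes\Lambda^2\calE\to\cdots\to\calD_0\otimes\Lambda^t\calE
\]
is therefore exact as well. Its terms are negative and $t\ge r+1$, so Lemma~\ref{lemma:chase} shows that $\calD_t\to\calD_{t-1}\otimes\calE$ is injective on $H^r$.

Let $e_a$, for $|a|=m$, be the homogeneous generators of $\calD_m$ dual to the monomials in the given generators of $\calN$. The $i$-th component of $\calD_t\to\calD_{t-1}\otimes\calE$ is
\[
e_a\longmapsto\sum_{j\,:\,a_j>0}(\del_if_j)\,e_{a-\epsilon_j},
\]
where $\epsilon_j$ is the $j$-th unit vector. When all $a_j$ are less than $p$, the derivatives of $f^a/a!$ obey the same formula. Thus $f^a/a!\mapsto e_a$ embeds each $\calG_m$ as a direct summand of $\calD_m$, and the resulting injection $H^r(\calG_t)\to H^r(\calD_t)\to H^r(\calD_{t-1}\otimes\calE)$ factors through $\del$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:ci}]
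Taking $p$-th powers defines $\tilde F_t\colon\calO_X\to\calA_t$ for every $t\ge1$. For $t\le p$ one has $\calA_t=\calO_{X_t}$, and this is the map of the introduction. We show by descending induction that $\tilde F_t$ is injective on $H^r$ for all $t\ge r+1$.

Let $\varphi\colon S\to S$ be the additive map that sends $\lambda^px^{pb}$ to $\lambda x^b$, for $\lambda\in\FF$, and kills every term having an exponent not divisible by $p$. Then $\varphi(g^ph)=g\varphi(h)$ and $\varphi(1)=1$. So $\varphi$ maps $I^{[p]}$ into $I$, and acts on $\calO_{\PP^n}$ by $h/g^p\mapsto\varphi(h)/g$. For large $t$ we have $I^t\subseteq I^{[p]}$, and then $\varphi$ induces a left inverse of $\tilde F_t$. This starts the induction.

Now let $t\ge r+1$, assume that $\tilde F_{t+1}$ is injective on $H^r$, and suppose that $\tilde F_t(\eta)=0$. Then $\tilde F_{t+1}(\eta)$ is the image of some $\theta\in H^r(\calG_t)$. The bottom map in~\eqref{equation:square} is injective on $H^r$: its cokernel $\calA_{t-1}(-1)^{n+1}$ has a finite filtration with negative quotients, and so has no $H^{r-1}$ by~\eqref{equation:vanishing}. Since $\del\circ\tilde F_{t+1}=0$, it follows that $\del\theta=0$. Lemma~\ref{lemma:graded} gives $\theta=0$. Hence $\tilde F_{t+1}(\eta)=0$, and so $\eta=0$.
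\end{proof}

\end{document}
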